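\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tC}{\widetilde C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\bQ}{\overline Q}
\newcommand{\bS}{\overline S}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\bSigma}{\overline\Sigma}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\I}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathsf c}
\newcommand{\bmc}{\bar{\mathsf c}}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\begin{center}
{\LARGE Deformations of surface defects\\[2mm] and Coulomb branch geometry}
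\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a 4d $\cN=2$ superconformal theory with an $\cN=(2,2)$ surface defect, every Coulomb branch operator defines, through the bulk-defect OPE, a cohomology class on the defect moduli space. We show that this class governs the corresponding deformation of the defect, and we compute it exactly in terms of Seiberg--Witten data. In unpunctured class $S$ theories of type $A$ the generators give all the higher Beltrami classes of the UV curve.
\end{abstract}

\section{Introduction}

A surface defect in an $\cN=2$ superconformal theory can be studied at either end of the renormalization group flow. At short distances it is a conformal defect, described by operator products. On the Coulomb branch it becomes a solenoid for the low-energy photons, described by Seiberg--Witten geometry. A protected quantity ought to be computable at both ends.

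Neitzke and Shehper \cite{NS} found such a quantity at the short-distance end. They argued that a marginal perturbation of the bulk changes the complex structure of the defect moduli space by a Beltrami differential, which can be read off from a bulk-defect OPE. They evaluated it in the free $U(1)$ theory, and left open both the interacting case and the meaning of the construction for operators which are not marginal. Here we ask: \textit{what is the bulk-defect OPE class of an arbitrary Coulomb branch operator in an interacting theory, and what does it deform?}

\subsubsection*{The bulk-defect OPE class}

Let $\cM$ be the moduli space of marginal chiral couplings $z^b$ of the defect. The scalar chiral defect operators of dimension $q$ form a holomorphic bundle $V_q$ over $\cM$. In particular $V_1=T\cM$, with local basis $\Sigma_b$. A bulk chiral operator $\Phi$ of dimension $\Delta$ restricts to a section $\hPhi$ of $V_\Delta$, and the OPE along the defect,
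\begin{equation}\label{eq:mu}
\hPhi(y)\,\bSigma_{\bar b}(0)=2\pi\I\,\frac{\mu_{\Phi,\bar b}(0)}{|y|^2}+\cdots,
\end{equation}
defines a class $[\mu_\Phi]\in H^1(\cM,V_{\Delta-1})$.

Now perturb the bulk to first order by $Q^4\Phi$. Over each small patch of $\cM$ the defects still form a holomorphic family, but on overlaps two such families differ by a superpotential in $V_{\Delta-1}$. These differences define a class $\kappa_\Phi\in H^1(\cM,V_{\Delta-1})$. Our first result is that for every $\Delta$
\begin{equation}\label{eq:main1}
\kappa_\Phi=[\mu_\Phi].
\end{equation}
When $\Delta=2$, $\kappa_\Phi$ is the deformation of the complex structure of $\cM$, and \eqref{eq:main1} is the result of \cite{NS}. Their derivation assumes that the perturbed defect stays supersymmetric, and that a regularization exists in which bulk and defect perturbations commute. We derive both properties, by showing that the perturbation needs no subtraction at the defect.

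\subsubsection*{Computing the class exactly}

Choose a generic point $u$ of the Coulomb branch, with special coordinates $a^I$ and couplings $\tau_{IJ}$. The vacua of the defect form a branched cover $\tM_u\to\cM$, carrying the 1-form $\lambda=\IP{\Sigma_b}\de z^b$ \cite{Gaiotto:surface}. Put
\begin{equation}
\omega_I=\partial_I\lambda,\qquad \partial_I=\partial/\partial a^I,\qquad Y=(\tau-\bar\tau)^{-1}.
\end{equation}
The expectation value of $\mu_\Phi$ is a $(0,1)$-form on $\tM_u$, and that of $\Phi$ is a function of $u$. Our main result is
\begin{equation}\label{eq:main2}
\boxed{\ \IP{\mu_\Phi}=\partial_I\Phi\;Y^{IJ}\,\overline{\omega_J}-\bar\partial h_\Phi\ }
\end{equation}
where $h_\Phi$ is a globally defined smooth function on $\tM_u$, given in \eqref{eq:h} below.

The left side of \eqref{eq:main2} is an OPE coefficient of the interacting conformal defect. The first term on the right is the exchange of one free vector multiplet. Geometrically, it represents the Hamiltonian flow of $\Phi$ in the Seiberg--Witten integrable system. One consequence is a Torelli property: if $\cM$ is compact and the $\omega_I$ are linearly independent, then $[\mu_\Phi]\neq0$ for every $\Phi$ which is nonconstant on the Coulomb branch.

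\subsubsection*{The case of class $S$}

Take the theory of type $A_{N-1}$ on a closed surface $C$ of genus $g\ge2$, with its canonical defect, so that $\cM=C$. Its Coulomb branch is parameterized by differentials $\phi_k\in H^0(C,K^k)$, $2\le k\le N$. Here \eqref{eq:main2} determines $[\mu_\Phi]$ completely. There are components $\mu_\Phi^{(k)}\in\Omega^{0,1}(C,K^{1-k})$, defined in Section \ref{sec:ex}, which obey
\begin{equation}\label{eq:main3}
\int_C\mu^{(k)}_\Phi\wedge\delta\phi_k=\delta\Phi
\end{equation}
for every variation $\delta\phi_k$. So the OPE identifies the generators of dimension $k$ with the classes of $k$-th Beltrami differentials. For $k=2$ this verifies the proposal of \cite{NS} in an infinite family of interacting theories.

As a test, we combine \eqref{eq:main3} with the $tt^*$ equations to compute the area of $C$ in the Zamolodchikov metric $G$ of the defect:
\begin{equation}\label{eq:main4}
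\Area(C):=\frac{\I}{2\pi}\int_C G_{z\bar z}\,\de z\wedge\de\bar z=\frac{(N-1)(2N+1)}{N}\,(g-1).
\end{equation}
Every generator contributes to this number. It agrees with the value predicted by Toda theory.

Several ingredients come from earlier work. Section \ref{sec:def} follows the strategy of \cite{NS}, where it was also noticed that for $\Delta>2$ the OPE has the tensor type of a higher Beltrami differential in the sense of \cite{FT}. A relation between chiral deformations of class $S$ theories and generalized Beltrami differentials was proposed on the basis of the AGT correspondence in \cite{BT}. Deformations of the prepotential were described by Hamiltonian flows in \cite{LNS}, and the description of Hitchin flows by Serre duality goes back to \cite{Hitchin}. The identification of these structures with an OPE coefficient is what \eqref{eq:main2} adds. We obtain it from a sum rule, similar in spirit to Cardy's sum rule for the central charge \cite{Cardy}.

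\subsubsection*{Comments and future directions}

\begin{enumerate}
\item The derivations use the usual framework of quantum field theory: a unitary conformal defect with discrete spectrum and convergent OPEs, and the low-energy description stated in Section \ref{sec:IR}. They are exact in the marginal couplings, and first order in the perturbation by $\Phi$.

\item Equations \eqref{eq:main1} and \eqref{eq:main2} also hold when $C$ has punctures. To deduce \eqref{eq:main3} one must then show that $\oint h_\Phi\,\delta\lambda$ vanishes around each puncture. We have not shown this, so our evaluation of the class does not yet cover the $SU(2)$ theory with $N_f=4$ suggested in \cite{NS}.

\item We determine the class of $\mu_\Phi$, not the form itself. In particular we do not use the statement in \cite{NS} that $\mu_\Phi$ is covariantly antiholomorphic.

\item Equation \eqref{eq:main3} accounts for the tangent space to the moduli space of higher complex structures. Whether higher orders in the perturbation reproduce its nonlinear structure remains open.
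\end{enumerate}

\section{Properties of 2d-4d systems}\label{sec:prop}

Section \ref{sec:alg} fixes conventions. In Sections \ref{sec:near} and \ref{sec:ope} we derive two short-distance expansions on which the rest of the paper depends.

\subsection{Supercharges and chiral operators}\label{sec:alg}

Write a point of $\mathbb R^4$ as $x=(y,w)\in\mathbb C^2$, with the defect at $w=0$, and set $w=re^{\I\theta}$. The measures $\de^2y$, $\de^2w$ are the Euclidean area elements. Supercharges act on operators by graded commutators.

The defect preserves the Poincar\'e supercharges $Q_\pm$, $\bQ_\pm$. We also use the two broken left-handed supercharges $Q'_\pm$, which still act on bulk operators. In the notation of \cite{NS}, up to constant factors,
\[
(Q_+,Q'_+,Q_-,Q'_-)=(Q^1{}_1,Q^1{}_2,Q^2{}_2,Q^2{}_1),\qquad (\bQ_+,\bQ_-)=(\bQ_{1\dot1},\bQ_{2\dot2}).
\]
We scale them so that their nonzero anticommutators are
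\begin{equation}\label{eq:alg}
\{\bQ_+,Q_+\}=\partial_y,\quad \{\bQ_+,Q'_+\}=\partial_w,\quad \{\bQ_-,Q_-\}=\partial_{\bar y},\quad \{\bQ_-,Q'_-\}=\partial_{\bar w}.
\end{equation}
The defect also preserves the conformal supercharges $\bS_\pm$, adjoint to $\bQ_\pm$ in radial quantization. They anticommute with $Q_\pm$ and $Q'_\pm$.

A scalar bulk chiral primary $\Phi$ is annihilated by $\bQ_\pm$, and $\Phi(0)$ is annihilated by $\bS_\pm$. Translating to the point $x$ gives
\begin{equation}\label{eq:S}
\bS_+\Phi(x)=(yQ_++wQ'_+)\Phi(x),\qquad \bS_-\Phi(x)=(\bar yQ_-+\bar wQ'_-)\Phi(x).
\end{equation}
A central role is played by the descendant $B=Q'_+Q'_-\Phi$. By \eqref{eq:alg},
\begin{equation}\label{eq:B}
\bQ_+B=\partial_wQ'_-\Phi,\qquad \bQ_-B=-\partial_{\bar w}Q'_+\Phi,\qquad \bQ_-\bQ_+B=\partial_w\partial_{\bar w}\Phi .
\end{equation}

Let $D$ be the dilatation and $q$ the $U(1)_r$ charge, normalized so that $\Phi$ has $q=\Delta$. Then $\{\bQ_+,\bS_+\}+\{\bQ_-,\bS_-\}=D-q$. So every defect operator has dimension at least $q$, with equality exactly when it is annihilated by $\bQ_\pm$ and $\bS_\pm$, that is, when it is a chiral primary.

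Adding a superpotential $\sigma\in V_q$ to the defect means adding $\frac1\pi\int\de^2y\,Q_+Q_-\sigma$ to the action. Varying $z^b$ adds the superpotential $\Sigma_b$. Varying $\bar z^b$ adds
\begin{equation}
\frac1\pi\int\de^2y\;\bO_{\bar b},\qquad \bO_{\bar b}=\bQ_-\bQ_+\bSigma_{\bar b}.
\end{equation}
The anti-chiral operator $\bSigma_{\bar b}(0)$ is annihilated by $Q_\pm$ and $\bS_\pm$. The Zamolodchikov metric is defined by $\IP{\Sigma_b(y)\bSigma_{\bar c}(0)}=G_{b\bar c}/|y|^2$. We write $\nabla$ for the connection on $V_q$ given by conformal perturbation theory, and we often suppress the index $\bar b$.

\subsection{Bulk operators near the defect}\label{sec:near}

We claim that for some $0<\delta\le1$, as $r\to0$,
\begin{equation}\label{eq:near}
\Phi-\hPhi,\qquad wQ'_+\Phi,\qquad \bar wQ'_-\Phi,\qquad r^2B\qquad\text{are all } O(r^\delta),
\end{equation}
where $\hPhi\in V_\Delta$. Such estimates are meant inside correlators, with the other insertions held away.

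By translation invariance we may set $y=0$. Expand $\Phi(0,w)$ in defect operators at the origin. They all have $q=\Delta$, and one of dimension $\hat\Delta$ comes with the power $r^{\hat\Delta-\Delta}$. By the unitarity bound this power is nonnegative, and the $r^0$ term $\hPhi$ is a chiral primary. It is independent of $\theta$, because $\{\bQ_+,\bS_+\}-\{\bQ_-,\bS_-\}$ annihilates it and acts on $\Phi(0,w)$ as $-\I\partial_\theta$. Discreteness of the spectrum gives a gap $\delta$ to the next term.

At $y=0$, \eqref{eq:S} says that
\begin{equation}
wQ'_+\Phi=\bS_+\Phi,\qquad \bar wQ'_-\Phi=\bS_-\Phi,\qquad r^2B=\bS_+\bS_-\Phi.
\end{equation}
The $\bS_\pm$ are symmetries of the defect, so they act on the expansion term by term. They annihilate $\hPhi(0)$, and \eqref{eq:near} follows.

\subsection{The OPE with an anti-chiral operator}\label{sec:ope}

Let $\mc_b:V_q\to V_{q+1}$ be multiplication by $\Sigma_b$, and $\bmc_{\bar b}$ its adjoint. Then \eqref{eq:mu} says that $2\pi\I\,\mu_{\Phi,\bar b}=\bmc_{\bar b}\hPhi$. The section $\hPhi$ is holomorphic, because varying $\bar z$ inserts a $\bQ$-exact operator. As in \cite{NS}, the $tt^*$ identity $\nabla_{\bar b}\bmc_{\bar c}=\nabla_{\bar c}\bmc_{\bar b}$ \cite{CV} then shows that $\mu_\Phi=\mu_{\Phi,\bar b}\,\de\bar z^b$ is $\bar\partial$-closed.

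We also need the OPE when $\Phi$ is off the defect. In \cite{NS} its leading coefficient is taken to be independent of the direction of $x$. We do not assume this. After averaging over the phases of $y$ and $w$, the general form is
\begin{equation}\label{eq:ope}
\Phi(x)\bSigma(0)=\sum_k|x|^{\gamma_k-2}F_k(r/|x|)\,O_k(0),
\end{equation}
where $O_k$ has charge $\Delta-1$ and dimension $\Delta-1+\gamma_k$, so $\gamma_k\ge0$. By \eqref{eq:near} and \eqref{eq:mu},
\begin{equation}
F_k(s)=F_k(0)+O(s^\delta),\qquad \sum_{\gamma_k=0}F_k(0)\,O_k=2\pi\I\,\mu_\Phi .
\end{equation}

Fix a small $L$ and define
\begin{equation}
\cT(r)=\int_{|y|<L}\de^2y\oint\frac{\de\theta}{2\pi}\,\Phi(y,re^{\I\theta})\,\bSigma(0).
\end{equation}
We claim that, after decreasing $\delta$ if necessary,
\begin{equation}\label{eq:T}
\cT(r)=-4\pi^2\I\,\mu_\Phi\log r+\cT_0+O(r^\delta),\qquad Q_+\bS_+\cT_0=Q_-\bS_-\cT_0=0 .
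\end{equation}
Indeed, a term of \eqref{eq:ope} with $\gamma_k=0$ contributes
\begin{equation}\label{eq:log}
\int_{|y|<L}\de^2y\,\frac{F_k(r/|x|)}{|x|^2}=2\pi\int_{r/\sqrt{L^2+r^2}}^1\frac{\de s}{s}F_k(s)=-2\pi F_k(0)\log r+\text{const}+O(r^\delta).
\end{equation}
A term with $\gamma_k>0$ tends to its value at $r=0$, with power corrections. Hence
\begin{equation}
\cT_0=\int_{|y|<L}\de^2y\left(\hPhi(y)\bSigma(0)-\frac{2\pi\I\,\mu_\Phi}{|y|^2}\right)+(\text{a chiral primary at }0).
\end{equation}
Chiral primaries at $0$ are annihilated by $\bS_\pm$. Also $\bS_+(\hPhi(y)\bSigma(0))=yQ_+(\hPhi(y)\bSigma(0))$, which is annihilated by $Q_+$, and likewise for $\bS_-$. This gives \eqref{eq:T}. The coefficient of the logarithm involves only the OPE along the defect.

\section{Deformations by arbitrary chiral operators}\label{sec:def}

In this section we derive \eqref{eq:main1}. Only short distances matter here, so we discard surface terms at infinity.

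\subsection{Convergence and supersymmetry}

We perturb the bulk action by $\eps I$, where
\begin{equation}\label{eq:I}
I=\frac1\pi\int\de^2y\;Q_+Q_-\cW_\Phi,\qquad \cW_\Phi=\frac1{2\pi^2\I}\int\de^2w\;B .
\end{equation}
This is the integral of $Q^4\Phi$, written as a two-dimensional superpotential. It is normalized so that the prepotential changes by $\eps\Phi$ (Appendix \ref{app:norm}).

By \eqref{eq:near}, $B=O(r^{\delta-2})$, so the integral converges absolutely at the defect. For $\Delta=2$ this means that no defect beta function is generated at first order. It extends the vanishing of the one-point function of the marginal operator found in \cite{Bianchi}.

To check supersymmetry, restrict the integral to $r>r_0$ and call the result $I_{r_0}$. Clearly $Q_\pm I_{r_0}=0$. By \eqref{eq:B} and Stokes' theorem,
\begin{equation}\label{eq:QI}
\bQ_+I_{r_0}=-\frac1{4\pi^3\I}\int\de^2y\oint_{r=r_0}\de\theta\;Q_+Q_-\bigl(\bar wQ'_-\Phi\bigr),
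\end{equation}
with a similar formula for $\bQ_-$. These are $O(r_0^\delta)$ by \eqref{eq:near}. So the perturbed defect is supersymmetric, with no counterterms.

Finally, at fixed $r_0$ the perturbation is an ordinary insertion at a finite distance from the defect. It therefore commutes with varying $z$.

\subsection{Mixing between chiral and anti-chiral descendants}

For a defect operator $X$, let $X_\eps=\lim_{r_0\to0}(1-\eps I_{r_0})X$ be its insertion in the perturbed theory. Since $I$ is invariant away from the insertions, the supercharges of the perturbed theory act on $X$ by acting on this whole product. We will show that $\bSigma_\eps$ exists and that, to first order in $\eps$,
\begin{equation}\label{eq:mix}
\bO_\eps=\bQ_-\bQ_+\bSigma_\eps-\eps\,Q_+Q_-\mu_\Phi .
\end{equation}

The region $|y|>L$ is controlled by \eqref{eq:near}, so consider $|y|<L$. Under $Q_+Q_-$ the terms of \eqref{eq:S} containing $y$ or $\bar y$ drop out. Moreover $Q_\pm$ and $\bS_\pm$ annihilate $\bSigma(0)$. We can therefore express everything through $\cT$. Using \eqref{eq:I}, \eqref{eq:QI} and \eqref{eq:B} in turn, and omitting terms which are regular as $r_0\to0$ in the first line,
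\begin{align}
I_{r_0}\,\bSigma&=\frac1{\pi^2\I}\int_{r_0}\frac{\de r}r\;Q_+Q_-\bS_+\bS_-\cT(r),\label{eq:a}\\
(\bQ_\pm I_{r_0})\,\bSigma&=\mp\frac1{2\pi^2\I}\,Q_+Q_-\bS_\mp\cT(r_0),\label{eq:b}\\
(\bQ_-\bQ_+I_{r_0})\,\bSigma&=-\frac1{4\pi^2\I}\,Q_+Q_-\,r_0\cT'(r_0).\label{eq:c}
\end{align}
Now insert \eqref{eq:T}. In \eqref{eq:a} and \eqref{eq:b} the supercharges annihilate both $\mu_\Phi$ and $\cT_0$. So \eqref{eq:a} converges, and \eqref{eq:b} tends to zero. The expression \eqref{eq:c} tends to $Q_+Q_-\mu_\Phi$.

The Leibniz rule gives
\begin{equation}
\bQ_-\bQ_+(I_{r_0}\bSigma)=I_{r_0}\bO-(\bQ_-\bQ_+I_{r_0})\bSigma+\bQ_-\bigl[(\bQ_+I_{r_0})\bSigma\bigr]-\bQ_+\bigl[(\bQ_-I_{r_0})\bSigma\bigr].
\end{equation}
As $r_0\to0$ the last two terms vanish, and we obtain \eqref{eq:mix}.

\subsection{The deformation class}

A family of defects is holomorphic if varying $\bar z$ inserts only operators of the form $\bQ_-\bQ_+(\cdots)$. By \eqref{eq:mix}, the family we have constructed is not holomorphic.

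To correct it over a patch $U_i\subset\cM$, add a superpotential $\eps\sigma_i$, with $\sigma_i$ a smooth section of $V_{\Delta-1}$. Modulo $\bQ_-\bQ_+$-exact terms, varying $\bar z^b$ then inserts
\begin{equation}
\eps\,Q_+Q_-\bigl(\nabla_{\bar b}\sigma_i-\mu_{\Phi,\bar b}\bigr).
\end{equation}
Thus the corrected family is holomorphic exactly when $\bar\partial\sigma_i=\mu_\Phi$. This equation has local solutions, because $\mu_\Phi$ is closed. On $U_i\cap U_j$ the two families differ by the holomorphic superpotential $\eps(\sigma_i-\sigma_j)$. By definition $\kappa_\Phi$ is the class of the \v Cech cocycle $\sigma_i-\sigma_j$, and its Dolbeault representative is $\bar\partial\sigma_i=\mu_\Phi$. This is \eqref{eq:main1}.

For $\Delta=2$ the $\sigma_i-\sigma_j$ are holomorphic vector fields, and $\kappa_\Phi$ is the Kodaira--Spencer class of $\cM$. For $\Delta>2$, moving from one patch to the next switches on an irrelevant coupling of the defect. When $\kappa_\Phi\ne0$, no holomorphic choice of such couplings exists over all of $\cM$.

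\section{The OPE class on the Coulomb branch}\label{sec:coulomb}

We now derive \eqref{eq:main2}. In this section the theory is unperturbed, and $\IP{\cdots}$ is taken in a supersymmetric vacuum, labeled by a point of $\tM_u$.

\subsection{The low-energy theory}\label{sec:IR}

We assume the standard low-energy description \cite{GW,Gaiotto:surface,GMN2d4d}, in the following form.
\begin{enumerate}
\item At generic $u$ the massless bulk fields are abelian vector multiplets, and possibly neutral hypermultiplets. The cover $\tM_u\to\cM$ is finite and $\tM_u$ is smooth. Expectation values of holomorphic sections of $V_q$ are holomorphic functions on $\tM_u$.
\item Away from the ramification locus the defect has no massless modes of its own. It flows to a solenoid with effective superpotential $W(a,z)$. Here $\lambda=\de W$, and the solenoid parameters are $t_I=\partial_IW$, so that $\omega_I=\de t_I$.
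\item Near a generic point of the ramification locus there is one extra light chiral field $X$ on the defect. Its superpotential is $\frac13X^3-\zeta^2X$, where $\zeta^2$ is holomorphic in $(a,z)$ and $\zeta$ is a local coordinate on $\tM_u$.
\end{enumerate}
Around a loop in $\tM_u$,
\begin{equation}\label{eq:mono}
W\to W+m_Ia^I+n^Ia_{D,I},\qquad t\to t+m+\tau n,
\end{equation}
with real constants $m,n$.\footnote{They are integers for a genuine defect, after passing to a finite cover of $\cM$ if necessary. Going around a loop in $\cM$ itself may change the defect by a one-form symmetry operator, and then they are only rational. This has no effect on local operators or on our arguments.} With this normalization of $a^I$, Appendix \ref{app:norm} shows that the free propagator is
\begin{equation}\label{eq:prop}
\IP{\delta a^I(x)\,\delta\bar a^J(0)}=\frac{2\pi\I\,Y^{IJ}}{|x|^2}.
\end{equation}

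At long distances any operator can be expanded in the light fields. The terms linear in $\delta a$ and $\delta\bar a$ are found by differentiating its expectation value. Since all derivatives of $\Phi$ are $\bQ_\pm$-exact by \eqref{eq:alg}, $\IP{\Phi(x)}$ is independent of $x$ and equals its value without the defect. Thus
\begin{equation}
\Phi=\IP{\Phi}+\partial_I\Phi\,\delta a^I+\cdots,\qquad \bSigma_{\bar b}=\overline{\lambda_b}+\overline{\omega_{J,b}}\,\delta\bar a^J+\cdots,
\end{equation}
where the omitted terms have dimension greater than 1. (Hypermultiplet scalars are excluded by their R-charge.) So the connected correlator
\begin{equation}
f_{\bar b}(x)=\IP{\Phi(x)\bSigma_{\bar b}(0)}_{\rm conn}
\end{equation}
behaves at large $|x|$ as
\begin{equation}\label{eq:fIR}
f_{\bar b}(x)\sim\frac{2\pi\I\,\nu_{\Phi,\bar b}}{|x|^2},\qquad \nu_\Phi:=\partial_I\Phi\,Y^{IJ}\,\overline{\omega_J}.
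\end{equation}
By rotation invariance $f$ depends only on $r$ and $|y|$.

\subsection{A sum rule}

Work first away from the ramification locus. Define a scale-dependent $(0,1)$-form
\begin{equation}
\mu(r)=\frac{\I}{4\pi^2}\int\de^2y\;r\partial_rf(y,r).
\end{equation}
We will show that $\mu(0)=\IP{\mu_\Phi}$, that $\mu(\infty)=\nu_\Phi$, and that $\partial_r\mu(r)$ is $\bar\partial$-exact.

\medskip\noindent\textit{Convergence.} For all $x$ we have
\begin{equation}\label{eq:bound}
|r\partial_rf|\le\text{const}\cdot\frac{r^\delta}{|x|^{2+\delta}} .
\end{equation}
For bounded $|x|$ this follows from \eqref{eq:ope} and \eqref{eq:near}. For large $|x|$, write $r\partial_r\Phi=\bQ_+(wQ'_+\Phi)+\bQ_-(\bar wQ'_-\Phi)$ and use the Ward identities for $\bQ_\pm$:
\begin{equation}
r\partial_rf=\IP{wQ'_+\Phi(x)\;\bQ_+\bSigma(0)}+\IP{\bar wQ'_-\Phi(x)\;\bQ_-\bSigma(0)} .
\end{equation}
These are two-point functions of fermions, whose infrared dimension is at least $\frac32$. They are therefore $O(r|x|^{-3})$ for $r\gtrsim1$, and $O(r^\delta|x|^{-3})$ for $r\lesssim1$ by \eqref{eq:near}. Since $\delta\le1$, both estimates imply \eqref{eq:bound}.

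\medskip\noindent\textit{The two limits.} Substitute $y=r\eta$. By \eqref{eq:bound} the integrand of $\mu(r)$ is bounded by a multiple of $(1+|\eta|^2)^{-1-\delta/2}$, uniformly in $r$. So we may take either limit under the integral. In both cases only a scale-invariant term $F(r/|x|)/|x|^2$ of $f$ survives. Differentiating \eqref{eq:log} and sending $L\to\infty$ gives
\begin{equation}
\frac{\I}{4\pi^2}\int\de^2y\;r\partial_r\frac{F(r/|x|)}{|x|^2}=\frac{F(0)}{2\pi\I}.
\end{equation}
As $r\to0$, \eqref{eq:ope} gives $F(0)=2\pi\I\IP{\mu_\Phi}$. As $r\to\infty$, \eqref{eq:fIR} gives $F(0)=2\pi\I\,\nu_\Phi$.

\medskip\noindent\textit{The flow.} Differentiate the one-point function of $B$ with respect to $\bar z^b$ at fixed $u$. Move the two supercharges in $\bO_{\bar b}$ onto $B$, and apply \eqref{eq:B}:
\begin{equation}
\partial_{\bar b}\IP{B(r)}=-\frac1\pi\int\de^2y\,\IP{B(y,w)\,\bQ_-\bQ_+\bSigma_{\bar b}(0)}=-\frac1\pi\int\de^2y\;\partial_w\partial_{\bar w}f_{\bar b}.
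\end{equation}
There are no contact terms, since $B$ is at distance $r$ from the defect. Using $\partial_w\partial_{\bar w}f=\frac1{4r}\partial_r(r\partial_rf)$, this becomes
\begin{equation}\label{eq:flow}
\partial_r\mu(r)=\frac{r}{\pi\I}\,\bar\partial\IP{B(r)}.
\end{equation}
Integrating over $r$ gives $\nu_\Phi-\IP{\mu_\Phi}=\bar\partial h_\Phi$, where
\begin{equation}\label{eq:h}
h_\Phi=\frac1{\pi\I}\int_0^\infty r\,\de r\,\IP{B(r)}=\IP{\cW_\Phi}.
\end{equation}

This integral converges at $r=0$ by \eqref{eq:near}. At large $r$, $B$ flows to $\partial_I\Phi\,Q'_+Q'_-a^I$, a combination of field strengths and auxiliary fields which vanishes outside a solenoid. So $\IP B$ is generated only by irrelevant operators, and it decays as a power faster than $r^{-2}$.

The essential point is that $h_\Phi$ is the expectation value of a gauge-invariant operator. It is therefore single-valued on $\tM_u$, unlike $W$ and $t_I$.

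\subsection{The ramification locus}

A pole of $h_\Phi$ on the ramification locus would add a delta function to \eqref{eq:main2} and change the class. We show that $h_\Phi$ is bounded near a generic point of this locus.

Let $M\to0$ be the mass gap of $X$, and let $\Lambda$ be the scale of all other masses. The range $r<1/\Lambda$ of \eqref{eq:h} is insensitive to $M$ and gives a bounded contribution. For $r>1/\Lambda$ we use the effective theory of $X$ and the vector multiplets. Since $X$ has positive dimension $\frac13$, all couplings between the two sectors are irrelevant, starting with the superpotential $X\,\delta a$. Without irrelevant operators $\IP B$ vanishes, as above. Hence $r^2\IP B$ is a sum of terms
\begin{equation}
(\Lambda r)^{-\gamma}\,H(Mr),\qquad \gamma>0,
\end{equation}
with $H$ bounded for $Mr\le1$. For $Mr\gg1$ the gapped description applies, and each term decays as a power of $Mr$. The ranges $1/\Lambda<r<1/M$ and $r>1/M$ thus contribute $O(1)$ and $O((M/\Lambda)^\gamma)$ to $h_\Phi$. So $h_\Phi$ is bounded.

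The form $\IP{\mu_\Phi}$ is smooth on all of $\tM_u$, by assumption 1. So is $\nu_\Phi$: near the ramification locus $W$ is $-\frac23\zeta^3$ plus a regular function, so $t_I$ is holomorphic in $\zeta$. Choose a smooth local solution of $\bar\partial h'=\nu_\Phi-\IP{\mu_\Phi}$. Then $h_\Phi-h'$ is holomorphic off the ramification locus and bounded near its generic points. It extends holomorphically by the theorems of Riemann and Hartogs. Thus $h_\Phi$ is smooth everywhere, and the derivation of \eqref{eq:main2} is complete.

\subsection{Consequences}\label{sec:cons}

\noindent\textit{Hamiltonian flows.} The fiber of the Seiberg--Witten integrable system \cite{DW} is an abelian variety with linear coordinates $t_I$, and the symplectic form is $\de a^I\wedge\de t_I$. The Hamiltonian vector field of $\Phi$ is $\partial_I\Phi\,\partial/\partial t_I$. The polarization converts it into the $(0,1)$-form $\partial_I\Phi\,Y^{IJ}\de\bar t_J$, whose pullback to $\tM_u$ is $\nu_\Phi$.

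\medskip\noindent\textit{The Torelli property.} Suppose $\cM$ is compact and $[\mu_\Phi]=0$. Then \eqref{eq:main2} gives $\nu_\Phi=\bar\partial k$ for a smooth function $k$ on $\tM_u$. Since $\partial\nu_\Phi=0$, $k$ is pluriharmonic, and so it is locally constant by the maximum principle. Thus $\nu_\Phi=0$. If the $\omega_I$ are independent, it follows that $\partial_I\Phi=0$. In particular, under these hypotheses every marginal operator which is nonzero on the Coulomb branch deforms $\cM$ nontrivially.

\medskip\noindent\textit{Comparison with the prepotential.} The class $\kappa_\Phi$ can also be evaluated without any OPE. Take holomorphic families of defects over the patches $U_i$ in the perturbed theory. Let $\eps\,\delta W_i$ be the changes in their effective superpotentials at fixed $a$. The $\delta W_i$ are holomorphic, and $\delta W_i-\delta W_j$ represents $\IP{\kappa_\Phi}$.

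The perturbation shifts $a_{D,I}$ by $\eps\,\partial_I\Phi$. So by \eqref{eq:mono}, $\delta W_i$ has monodromy $n^I\partial_I\Phi$. The function $\alpha^I=Y^{IJ}(t_J-\bar t_J)$ has monodromy $n^I$. Hence the functions $\delta W_i-\alpha^I\partial_I\Phi$ are single-valued. They have the same differences as the $\delta W_i$, and their $\bar\partial$ is $\nu_\Phi$. Therefore
\begin{equation}\label{eq:kappa}
\IP{\kappa_\Phi}=[\nu_\Phi]\in H^1(\tM_u,\cO).
\end{equation}
This agrees with the combination of \eqref{eq:main1} and \eqref{eq:main2}, including sign and normalization.

\section{Example: class $S$ theories with the canonical defect}\label{sec:ex}

Section \ref{sec:setup} recalls the data of these theories. We derive \eqref{eq:main3} in Section \ref{sec:belt} and \eqref{eq:main4} in Section \ref{sec:area}.

\subsection{Setup}\label{sec:setup}

Let $C$ be closed, of genus $g\ge2$. We use the standard description of the $A_{N-1}$ theory and its canonical defect \cite{Gaiotto:dualities,GMNwkb,AGGTV,Gaiotto:surface,GGS}. The Coulomb branch is
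\begin{equation}
\mathcal B=\bigoplus_{k=2}^NH^0(C,K^k),\qquad \dim\mathcal B=(N^2-1)(g-1),
\end{equation}
and the bulk chiral operators are the polynomials on $\mathcal B$. The chiral ring of the defect is generated over them by $\Sigma$, with the single relation $P_N(\Sigma)=0$, where
\begin{equation}
P_j(X)=X^j-\sum_{k=2}^j\phi_kX^{j-k}.
\end{equation}
The cover $\tM_u$ is the Seiberg--Witten curve $\tC_u=\{P_N(\lambda)=0\}\subset T^*C$. For generic $u$ it is smooth and simply ramified. Its intersection pairing is the Dirac pairing, so the Riemann bilinear relation reads
\begin{equation}\label{eq:riemann}
\int_{\tC_u}\overline{\omega_J}\wedge\omega_I=(\tau-\bar\tau)_{IJ}.
\end{equation}

\subsection{Higher Beltrami differentials}\label{sec:belt}

The operators $P_0(\Sigma),\dots,P_{N-1}(\Sigma)$ are a basis of the defect chiral ring over the bulk ring. So we can write
\begin{equation}
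\mu_\Phi=\sum_{k=1}^N\mu^{(k)}_\Phi\,P_{k-1}(\Sigma),
\end{equation}
where $\mu_\Phi^{(k)}\in\Omega^{0,1}(C,K^{1-k})$ depends polynomially on $u$.

Wedge \eqref{eq:main2} with the holomorphic form $\delta\lambda=\omega_I\,\delta a^I$ and integrate. The exact term drops out, and \eqref{eq:riemann} gives
\begin{equation}\label{eq:pair}
\int_{\tC_u}\IP{\mu_\Phi}\wedge\delta\lambda=\delta\Phi .
\end{equation}
To push this down to $C$, use
\begin{equation}\label{eq:horner}
\delta\lambda=\sum_{k=2}^N\frac{\lambda^{N-k}\,\delta\phi_k}{P_N'(\lambda)},\qquad \frac{P_N(X)}{X-\lambda}=\sum_{j=1}^NP_{j-1}(\lambda)X^{N-j}.
\end{equation}
Lagrange interpolation of $X^{N-k}$ at the $N$ roots of $P_N$ shows that
\begin{equation}
\sum_{\rm sheets}\frac{P_{j-1}(\lambda)\,\lambda^{N-k}}{P_N'(\lambda)}=\delta_{jk}.
\end{equation}
So the left side of \eqref{eq:pair} is $\sum_{k\ge2}\int_C\mu_\Phi^{(k)}\wedge\delta\phi_k$, which gives \eqref{eq:main3}. By Serre duality, for $k\ge2$,
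\begin{equation}
[\mu_\Phi^{(k)}]=\frac{\partial\Phi}{\partial\phi_k}\in H^0(C,K^k)^*=H^1(C,K^{1-k}).
\end{equation}
Both sides are polynomial in $u$, so it was enough to treat generic $u$.

It remains to find $\mu_\Phi^{(1)}$. The sum of $\lambda$ over the sheets vanishes, and hence so does the sum of $\nu_\Phi$. The sum of $\IP{\mu_\Phi}$ over the sheets is therefore trivial in $H^1(C,\cO)$. Summing the second identity in \eqref{eq:horner} over the sheets gives $P_N'(X)$. It follows that the sum of $P_{k-1}(\lambda)$ is $N$ for $k=1$, and $-(N-k+1)\phi_{k-1}$ for $k\ge2$, with $\phi_1=0$. This fixes $[\mu_\Phi^{(1)}]$, and altogether
\begin{equation}\label{eq:full}
[\mu_\Phi]=\sum_{k=2}^N\frac{\partial\Phi}{\partial\phi_k}\left(P_{k-1}(\Sigma)+\frac{N-k+1}{N}\,\phi_{k-1}\right).
\end{equation}

This computation shows that a class in $H^1(C,V_q)$ is determined by its expectation values. So \eqref{eq:main2} and \eqref{eq:kappa} give $\kappa_\Phi=[\mu_\Phi]$ in these theories, independently of the mixing computation in Section \ref{sec:def}. For $\Delta=2$, $\kappa_\Phi$ is the variation of $C$ in Teichm\"uller space, and we have the check requested in \cite{NS}. For $N=2$ the theories concerned are interacting Lagrangian theories with gauge algebra $\mathfrak{su}(2)^{3g-3}$.

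Sending each generator $\Phi$ of dimension $k$ to $[\mu_\Phi^{(k)}]$ gives an isomorphism
\begin{equation}
\mathcal B^*\ \cong\ \bigoplus_{k=2}^NH^1(C,K^{1-k}).
\end{equation}
The right side is the tangent space at $C$ to the moduli space of higher complex structures of order $N$ \cite{FT}.

\subsection{The area of the defect moduli space}\label{sec:area}

Assume that the defect has no conserved current of its own under which $\Sigma$ is charged. Then the curvature of $V_q$ is (Appendix \ref{app:tt})
\begin{equation}\label{eq:tt}
[\nabla_z,\nabla_{\bar z}]=\bmc\,\mc-\mc\,\bmc-G_{z\bar z}.
\end{equation}
For $q\le N-1$, let $p:V_q\to K^{-q}$ be the holomorphic map which sets all bulk generators to zero. In a local coordinate, $p(\Sigma^q)=1$, and $p\circ\mc=p$ on $V_q$ for $q\le N-2$.

Let $\Phi$ be either $1$ (with $k=0$) or a generator of dimension $k$. For $j+k\le N$ put
\begin{equation}
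e_j=\Sigma^j\hPhi,\qquad \beta_j(\Phi)=p(\bmc\,e_j).
\end{equation}
For $j+k\le N-1$, apply \eqref{eq:tt} to the local holomorphic section $e_j$ and then apply $p$:
\begin{equation}\label{eq:rec}
\beta_{j+1}(\Phi)-\beta_j(\Phi)=G_{z\bar z}\,p(e_j)-\partial_{\bar z}\,p(\nabla_ze_j).
\end{equation}
There are two cases.
\begin{itemize}
\item If $\Phi=1$, then $p(e_j)=1$, and $p(\nabla_ze_j)\,\de z$ is a connection form on $K^{-j}$, which has degree $j(2-2g)$. Since $\beta_0(1)=0$, integrating \eqref{eq:rec} and summing over $0\le j\le N-1$ gives
\begin{equation}\label{eq:case1}
\frac{\I}{2\pi}\int_C\beta_N(1)\,\de z\wedge\de\bar z=N\Area(C)-N(N-1)(g-1).
\end{equation}
\item If $\Phi$ is a generator, then $p(e_j)=0$, so $p(\nabla_ze_j)$ is a global section of $K^{1-k}$. The right side of \eqref{eq:rec} is then $\bar\partial$-exact. Hence
\begin{equation}\label{eq:case2}
[\beta_{N-k}(\Phi)\,\de\bar z]=[\beta_0(\Phi)\,\de\bar z]=2\pi\I\,[\mu_\Phi^{(k)}].
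\end{equation}
\end{itemize}

Choose a basis $\varphi_m\in H^0(C,K^{k_m})$ of $\mathcal B$, with dual generators $u^m$. The ring relation reads $\Sigma^N=\sum_m\varphi_m\Sigma^{N-k_m}\hat u^m$. Applying $p\circ\bmc$ gives $\beta_N(1)=\sum_m\varphi_m\,\beta_{N-k_m}(u^m)$. By \eqref{eq:case2} and \eqref{eq:main3},
\begin{equation}
\frac{\I}{2\pi}\int_C\beta_N(1)\,\de z\wedge\de\bar z=\sum_m\int_C\mu^{(k_m)}_{u^m}\wedge\varphi_m=\sum_m1=(N^2-1)(g-1).
\end{equation}
Comparing with \eqref{eq:case1} yields \eqref{eq:main4}.

There is an independent prediction for this number. The partition function $Z$ on the round $S^4$, with the defect on a great $S^2$, is expected to be a Toda correlator at $b=1$ with a fundamental degenerate field inserted at $z$ \cite{AGGTV,GLF}. That field has conformal weight
\begin{equation}
\mathsf h=-\frac{N-1}2-b^2\,\frac{N^2-1}{2N}.
\end{equation}
Suppose that $-\log Z$ is a K\"ahler potential for $G$, as it is for purely two-dimensional theories \cite{Jockers,GGK}. Since $Z$ is a density of weight $(\mathsf h,\mathsf h)$ on $C$, the area must be $-\mathsf h\,(2g-2)$. At $b=1$ this is exactly \eqref{eq:main4}, for all $N$ and $g$. Neither expectation about $Z$ entered our derivation, so the agreement tests \eqref{eq:main2} for operators of every dimension $k\ge2$.

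\appendix

\section{Normalization of the free fields}\label{app:norm}

With fluxes in $2\pi\mathbb Z$ and unit Dirac pairing, the Maxwell action is $\frac1{8\pi}\int\im\tau_{IJ}F^I_{\mu\nu}F^{J\mu\nu}$. In Feynman gauge $\IP{A^I_\mu A^J_\nu}=\delta_{\mu\nu}(\im\tau)^{-1\,IJ}/2\pi|x|^2$. Let $x^3,x^4$ be the directions along the defect. For two points on the defect,
\begin{equation}\label{eq:FF}
\IP{F^I_{34}(y)F^J_{34}(0)}=-\frac{2\,(\im\tau)^{-1\,IJ}}{\pi|y|^4}.
\end{equation}
The periodicity \eqref{eq:mono} says that real shifts of $t_I$ are two-dimensional theta angles of period 1. The superpotential $t_Ia^I$ must therefore satisfy, up to the sign convention for $A$,
\begin{equation}\label{eq:theta}
\frac1\pi\bigl(Q_+Q_-a^I+\bQ_-\bQ_+\bar a^I\bigr)=\I F^I_{34}.
\end{equation}
Write $\IP{\delta a^I\delta\bar a^J}=k^{IJ}/|x|^2$, where $k$ is a real multiple of $(\im\tau)^{-1}$ by supersymmetry. By \eqref{eq:alg}, the two-point function of the left side of \eqref{eq:theta} is
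\begin{equation}
\frac{2}{\pi^2}\,\partial_y\partial_{\bar y}\frac{k^{IJ}}{|y|^2}=\frac{2k^{IJ}}{\pi^2|y|^4}.
\end{equation}
Comparison with \eqref{eq:FF} gives $k=\pi(\im\tau)^{-1}=2\pi\I\,Y$, which is \eqref{eq:prop}.

To check the normalization of \eqref{eq:I}, take one vector multiplet and $\Phi=\frac12a^2$. Choose the orientation so that the chiral field strength is $F_{34}-F_{12}$. Dropping auxiliary fields, \eqref{eq:theta} gives $Q_+Q_-a=\frac{\I\pi}2(F_{34}-F_{12})$. Also $Q'_+Q'_-a=-Q_+Q_-a$, since the sum of the two is an auxiliary field. Then
\begin{equation}
I=\frac1{8\pi\I}\int\de^4x\,(F_{34}-F_{12})^2+\cdots,
\end{equation}
which matches the derivative of the action with respect to $\tau$. So $\eps I$ shifts the prepotential $\frac12\tau a^2$ by $\eps\Phi$. For the solenoid $\Sigma=a$, \eqref{eq:mu} and \eqref{eq:prop} give $\mu_\Phi=\Sigma\,\de\bar z/(\tau-\bar\tau)$, as found in \cite{NS}.

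\section{The $tt^*$ equation on a defect}\label{app:tt}

For a two-dimensional superconformal theory, \eqref{eq:tt} holds with an extra term proportional to $1/c$ \cite{CV,dBMPV}. A defect has no stress tensor of its own, so we repeat the computation of \cite{dBMPV} using only the global superconformal algebra.

For $\chi,\chi'\in V_q$ define
\begin{equation}
\cG=|y'|^2\,\langle\chi'|\Sigma(y)\bSigma(y')|\chi\rangle,
\end{equation}
which depends only on $y'/y=e^{s+\I\psi}$. Put $\cO=Q_+Q_-\Sigma$. Then $\cO(y)=|y|^{-2}\bS_+\bS_-\Sigma(y)$, and $\bS_\pm$ annihilate both $|\chi\rangle$ and $\langle\chi'|$. Moving them onto $\bO(y')$ gives
\begin{equation}
|y|^2|y'|^2\,\langle\chi'|\cO(y)\bO(y')|\chi\rangle=|y'|^2\partial_{y'}\partial_{\bar y'}\cG=\tfrac14(\partial_s^2+\partial_\psi^2)\,\cG .
\end{equation}

The connection $\nabla$ is the Berry connection of radial quantization \cite{BNP}, and varying $z$ adds $\frac1\pi\oint\de\psi\,\cO$ to the Hamiltonian. The squared energy denominators in the Berry curvature can be written as $(E'-E)^{-2}=\int_0^\infty s\,e^{-s(E'-E)}\de s$. Therefore
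\begin{equation}
\langle\chi'|[\nabla_z,\nabla_{\bar z}]|\chi\rangle=-\frac1{2\pi}\int\de s\,\de\psi\;s\,(\partial_s^2+\partial_\psi^2)\,\cG,
\end{equation}
where a small disc around $y'=y$ is removed and divergent terms are dropped.

By Green's theorem the integral reduces to boundary terms. The ends $s\to\pm\infty$ give $\cG(+\infty)-\cG(-\infty)=\langle\chi'|\bmc\,\mc-\mc\,\bmc|\chi\rangle$.

On the small circle, of radius $\rho$, an operator of dimension $\hat\Delta$ in $\Sigma\times\bSigma$ contributes terms of order $\rho^{\hat\Delta-1+n}$ with $n=0,1,\dots$. A finite term can come only from $\hat\Delta=1$ or from the identity. For $\hat\Delta=1$ the angular integral selects spin $\pm1$, that is, a conserved current under which $\Sigma$ is charged. This is the source of the $1/c$ term in two dimensions, and we have assumed it is absent. The identity contributes a multiple of $G_{z\bar z}\langle\chi'|\chi\rangle$ which is independent of $q$. The multiple is fixed by requiring the unit operator to be parallel. Since $\bmc\,\mc\,1=G_{z\bar z}$, we obtain \eqref{eq:tt}.

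\begin{thebibliography}{99}

\bibitem{NS} A.~Neitzke and A.~Shehper, ``Deformations of surface defect moduli spaces,'' arXiv:2011.01970.

\bibitem{Gaiotto:surface} D.~Gaiotto, ``Surface operators in $\cN=2$ 4d gauge theories,'' \emph{JHEP} \textbf{11} (2012) 090, arXiv:0911.1316.

\bibitem{FT} V.~V.~Fock and A.~Thomas, ``Higher complex structures,'' arXiv:1812.11199.

\bibitem{BT} G.~Bonelli and A.~Tanzini, ``Hitchin systems, $\cN=2$ gauge theories and W-gravity,'' arXiv:0909.4031.

\bibitem{LNS} A.~Losev, N.~Nekrasov and S.~Shatashvili, ``Issues in topological gauge theory,'' arXiv:hep-th/9711108.

\bibitem{Hitchin} N.~Hitchin, ``Stable bundles and integrable systems,'' \emph{Duke Math. J.} \textbf{54} (1987) 91--114.

\bibitem{Cardy} J.~L.~Cardy, ``Central charge and universal combinations of amplitudes in two-dimensional theories away from criticality,'' \emph{Phys. Rev. Lett.} \textbf{60} (1988) 2709.

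\bibitem{CV} S.~Cecotti and C.~Vafa, ``Topological-antitopological fusion,'' \emph{Nucl. Phys.} \textbf{B367} (1991) 359--461.

\bibitem{Bianchi} L.~Bianchi, ``Marginal deformations and defect anomalies,'' arXiv:1907.06193.

\bibitem{GW} S.~Gukov and E.~Witten, ``Gauge theory, ramification, and the geometric Langlands program,'' arXiv:hep-th/0612073.

\bibitem{GMN2d4d} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, ``Wall-crossing in coupled 2d-4d systems,'' arXiv:1103.2598.

\bibitem{DW} R.~Donagi and E.~Witten, ``Supersymmetric Yang--Mills theory and integrable systems,'' arXiv:hep-th/9510101.

\bibitem{Gaiotto:dualities} D.~Gaiotto, ``$\cN=2$ dualities,'' \emph{JHEP} \textbf{08} (2012) 034, arXiv:0904.2715.

\bibitem{GMNwkb} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, ``Wall-crossing, Hitchin systems, and the WKB approximation,'' arXiv:0907.3987.

\bibitem{AGGTV} L.~F.~Alday, D.~Gaiotto, S.~Gukov, Y.~Tachikawa and H.~Verlinde, ``Loop and surface operators in $\cN=2$ gauge theory and Liouville modular geometry,'' \emph{JHEP} \textbf{01} (2010) 113, arXiv:0909.0945.

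\bibitem{GGS} D.~Gaiotto, S.~Gukov and N.~Seiberg, ``Surface defects and resolvents,'' arXiv:1307.2578.

\bibitem{GLF} J.~Gomis and B.~Le~Floch, ``M2-brane surface operators and gauge theory dualities in Toda,'' arXiv:1407.1852.

\bibitem{Jockers} H.~Jockers, V.~Kumar, J.~M.~Lapan, D.~R.~Morrison and M.~Romo, ``Two-sphere partition functions and Gromov--Witten invariants,'' arXiv:1208.6244.

\bibitem{GGK} E.~Gerchkovitz, J.~Gomis and Z.~Komargodski, ``Sphere partition functions and the Zamolodchikov metric,'' arXiv:1405.7271.

\bibitem{dBMPV} J.~de~Boer, J.~Manschot, K.~Papadodimas and E.~Verlinde, ``The chiral ring of AdS$_3$/CFT$_2$ and the attractor mechanism,'' arXiv:0809.0507.

\bibitem{BNP} M.~Baggio, V.~Niarchos and K.~Papadodimas, ``Aspects of Berry phase in QFT,'' \emph{JHEP} \textbf{04} (2017) 062, arXiv:1701.05587.

\end{thebibliography}

\end{document}
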